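\documentclass[]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\To}{\Rightarrow}
\newcommand{\NR}{\mathsf{NR}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\vv}[1]{\mathbf{#1}}

\title{Necessary Relevant Implication Is Not Finitely Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer conjectured that entailment, as formalized in Anderson and Belnap's system $\mathsf{E}$, is necessary relevant implication, as formalized in the modal logic $\NR$. Maksimova refuted the conjecture in 1973 by showing that $\mathsf{E}$ lacks one of the laws of necessary relevant implication. We prove that no finite list of further axioms can close the gap. The entailment fragment of $\NR$ has no axiomatization in boundedly many variables, and this remains true if negation is omitted or if necessity is strengthened to that of $\mathsf{S5}$. Moreover, every axiomatization of the fragment contains infinitely many non-canonical formulas, so it has no Sahlqvist axiomatization, even an infinite one.
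\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Logicians have often explained a demanding conditional as the necessitation of a more permissive one. Lewis's strict implication is necessary material implication, and the laws that it obeys in $\mathsf{S4}$ can be finitely axiomatized without mentioning necessity (\citealt{Hacking1963}). Intuitionistic implication admits a similar explanation (\citealt{MT1948}). In this paper, we consider the corresponding explanation of \textit{entailment}, in which the permissive conditional is the implication of the relevant logic $\mathsf{R}$.

The system $\mathsf{E}$ of \citet{AB1975} was designed as a logic of both relevance and necessity. To separate the two, \citet{Meyer1968} added an $\mathsf{S4}$-style necessity to $\mathsf{R}$, obtaining the logic $\NR$, and translated an entailment $\varphi\To\psi$ as $\Box(\varphi\to\psi)$. Call the set of formulas whose translations are provable in $\NR$ the \textit{entailment fragment} of $\NR$. It includes $\mathsf{E}$, and Meyer conjectured that it equals $\mathsf{E}$ (see also \citealt{RM1972}). But \citet{Maksimova1973} showed that the following formula of the fragment, proposed by Mints, is not provable in $\mathsf{E}$:
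\[\big((p\To(q\To r))\wedge(q\To(p\vee r))\big)\To(q\To r).\]
This leaves the question of which axioms must be added to $\mathsf{E}$ to make the conjecture true. To our knowledge, no axiomatization of the fragment has been found since, and it has remained open whether Mints's formula, or any finite set of formulas, is enough. We answer this question with the following results.

\begin{theorem}\label{First} The entailment fragment of $\NR$ is not axiomatized by any set of formulas in boundedly many variables. In particular, it is not obtained by adding finitely many axioms to $\mathsf{E}$. The same holds for every logic that includes the negation-free part of this fragment and is included in the entailment fragment of the $\mathsf{S5}$-style logic $\mathsf{R5}$.
\end{theorem}

\begin{theorem}\label{Second} For every $k$, every axiomatization of the entailment fragment of $\NR$ contains a non-canonical formula with more than $k$ variables. The same holds for every logic that includes the negation-free part of this fragment and is included in the entailment fragment of Mares and Meyer's logic $\mathsf{R4}$.
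\end{theorem}

\noindent Here axiomatizations use the rules of $\mathsf{E}$, optionally together with Ackermann's rule $\gamma$. Section~\ref{Further} discusses other rules.

Our methods have precedents in the theory of relation algebras. Theorem~\ref{First} uses non-representable algebras whose small subalgebras are representable, as do \citet{Monk1964} and \citet{Jonsson1991}. The use of chromatic numbers to control representability comes from \citet{HH2002}, and Theorem~\ref{Second} follows the inverse limit strategy of \citet{HV2005}. Dense commutative relation algebras were studied as models of $\mathsf{R}$ by \citet{Maddux2010} and \citet{Mikulas2009}, and the latter proved a non-finite axiomatizability theorem for the logic of the representable ones. That theorem concerns a proper strengthening of $\mathsf{R}$, defined semantically. In our setting, the ambient logic $\NR$ is finitely axiomatized, and the obstruction is created by the translation: the entailment fragment sees fusion only when one factor is necessary, but it inherits consequences of the laws of fusion for arbitrary factors.

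Section~\ref{Prelim} introduces the logics and the tools common to both proofs. Sections~\ref{Bounded} and \ref{Canon} prove Theorems~\ref{First} and \ref{Second}, respectively. Section~\ref{Further} lists some remaining questions, and Section~\ref{Conclusion} concludes.

\section{Preliminaries}\label{Prelim}

\subsection{Logics}

The \textit{modal language} has the connectives $\wedge,\vee,\neg,\to,\Box$, and $\Diamond$ abbreviates $\neg\Box\neg$. The logic $\NR$ extends $\mathsf{R}$, whose rules are modus ponens and adjunction, with the rule of necessitation and the axioms
\[\Box(p\to q)\to(\Box p\to\Box q),\qquad (\Box p\wedge\Box q)\to\Box(p\wedge q),\qquad \Box p\to p,\qquad \Box p\to\Box\Box p.\]
The logic $\mathsf{R4}$ (\citealt{MM1993}) adds $\Box(p\vee q)\to(\Diamond p\vee\Box q)$ to $\NR$. We write $\mathsf{R5}$ for the result of adding $p\to\Box\Diamond p$ to $\mathsf{R4}$.

The \textit{entailment language} has the connectives $\wedge,\vee,\neg,\To$. The translation $\tau$ fixes variables, commutes with $\wedge,\vee,\neg$, and satisfies $\tau(\varphi\To\psi)=\Box(\tau\varphi\to\tau\psi)$.

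\begin{definition} The \textit{entailment fragment} of a modal logic $\mathsf{M}$ is $\mathsf{M}^\To=\{\varphi\mid \tau\varphi\in\mathsf{M}\}$. Its negation-free part is denoted $\mathsf{M}^\To_+$. A set $\Sigma$ \textit{axiomatizes} a set $\Lambda$ of formulas if $\Sigma\subseteq\Lambda$ and every member of $\Lambda$ is derivable from substitution instances of $\Sigma$ by modus ponens for $\To$, adjunction, and the rule $\gamma$ (from $\varphi$ and $\neg\varphi\vee\psi$, infer $\psi$).
\end{definition}

\noindent Allowing $\gamma$ only strengthens our negative results. Recall that the standard axioms of $\mathsf{E}$ have at most three variables each.

\subsection{Algebras}

We use standard facts about the Lindenbaum algebra of $\NR$, and about the soundness of $\mathsf{R}$ for De Morgan monoids (see \citealt[\S~28.2]{AB1975}). The Lindenbaum algebra is a distributive lattice in which $x\leq y$ iff $x\to y$ is a theorem. Its \textit{fusion} $x\circ y=\neg(x\to\neg y)$ is commutative and associative, distributes over joins, and satisfies
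\[x\circ y\leq z\iff x\leq y\to z,\qquad\qquad x\leq x\circ x.\]
The operation $\Box$ is a meet-preserving interior operator. From $x\leq y\to(x\circ y)$ we get $\Box x\circ\Box y\leq\Box(x\circ y)$. Hence the fixpoints of $\Box$ are closed under meet and fusion.

All the formulas that we need have the following shape. A \textit{lattice term} is a formula built from variables by $\wedge$ and $\vee$.

\begin{definition} Let $w$ be a lattice term, and let $\Gamma$ be a finite set of formulas of the forms $\alpha\To\beta$ and $\alpha\To(\beta\To\delta)$, where $\alpha,\beta,\delta$ are lattice terms. Let $\Gamma^+$ be the conjunction of $\Gamma$ and of $x\To x$ for each variable $x$ in $\Gamma,w,p,r$. The associated \textit{test formula} is
\[\theta(\Gamma,w):=\Gamma^+\To\big(((w\To w)\To w)\To(p\To r)\big).\]
\end{definition}

\begin{lemma}\label{Test} Let $D$ be the subset of the Lindenbaum algebra of $\NR$ generated by the variables of $\theta(\Gamma,w)$ under $\wedge,\vee,\circ$. There is a preorder $\sqsubseteq$ on $D$ such that:
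\begin{enumerate}
\item $\sqsubseteq$ includes $\leq$, and $\wedge,\vee,\circ$ are monotone with respect to $\sqsubseteq$;
\item $\alpha\sqsubseteq\beta$ if $\alpha\To\beta$ is in $\Gamma$, and $\alpha\circ\beta\sqsubseteq\delta$ if $\alpha\To(\beta\To\delta)$ is in $\Gamma$;
\item if $w\circ p\sqsubseteq r$, then $\theta(\Gamma,w)\in\NR^\To_+$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $g$ be the class of $\tau\Gamma^+$, which is a fixpoint of $\Box$. Put $x\sqsubseteq y$ iff $g\circ x\leq y$. We have $g\circ x\leq x$ for each variable $x$ of the test formula, and hence by induction for each $x\in D$. So $\sqsubseteq$ includes $\leq$. Transitivity and monotonicity of $\circ$ follow from $g\leq g\circ g$, and monotonicity of $\wedge$ and $\vee$ is immediate. Part 2 follows from $\Box x\leq x$ by residuation.

For part 3, let $h$ be the class of $\tau((w\To w)\To w)$. It is a fixpoint of $\Box$, and $h\leq w$ because $\Box(w\to w)$ is a theorem. If $g\circ w\circ p\leq r$, then $g\circ h\leq p\to r$. Since $g\circ h$ is a fixpoint, $g\circ h\leq\Box(p\to r)$. Thus $g\leq h\to\Box(p\to r)$, and since $g$ is a fixpoint, $g\leq\Box(h\to\Box(p\to r))$. Necessitation now yields $\tau\theta(\Gamma,w)$.
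\end{proof}

\subsection{Frames}

Our frames record how necessary propositions act on points. They say nothing about the fusion of two arbitrary points.

\begin{definition} A \textit{color frame} is a set $K$ of \textit{colors} equipped with:
\begin{enumerate}
\item an involution $^*$ and a color $o=o^*$;
\item a finite family of \textit{basic sets} that covers $K$ and is closed under $^*$, in which $O=\{o\}$ is the only member containing $o$;
\item a set $U\cdot y\subseteq K$ for each basic $U$ and color $y$, where $O\cdot y=\{y\}$.
\end{enumerate}
Write $U\cdot X=\bigcup_{y\in X}U\cdot y$. The matrix $\A(K)$ consists of all subsets of $K$, with intersection, union, and
\[\neg X=K\setminus X^*,\qquad X\To Y=\bigcup\{U\mid U\text{ basic},\ U\cdot X\subseteq Y\}.\]
A set is \textit{designated} if it contains $o$. A formula is \textit{valid} if it is designated under every valuation.
\end{definition}

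Note that $X\To Y$ is designated iff $X\subseteq Y$. It follows that modus ponens, adjunction, and $\gamma$ preserve designation.

\begin{lemma}\label{Refute} Suppose a valuation in $\A(K)$ designates every member of $\Gamma$, gives $w$ the value $K$, and gives $p\To r$ a value other than $K$. Then $\theta(\Gamma,w)$ is not valid in $\A(K)$.
\end{lemma}

\begin{proof} The value of $(w\To w)\To w$ is $K$, so the consequent of $\theta(\Gamma,w)$ is not designated. Its antecedent is designated.
\end{proof}

\begin{definition} A \textit{projection} of color frames is a surjection $\pi:K\to K'$ such that $\pi$ commutes with $^*$, $\pi^{-1}[O]=O$, the basic sets of $K$ are the preimages of those of $K'$, and
\[z'\in U\cdot y'\iff z\in\pi^{-1}[U]\cdot y\text{ for some }y,z\text{ with }\pi y=y'\text{ and }\pi z=z'.\]
\end{definition}

The displayed condition gives $U\cdot X\subseteq Y$ iff $\pi^{-1}[U]\cdot\pi^{-1}[X]\subseteq\pi^{-1}[Y]$. Hence $X\mapsto\pi^{-1}[X]$ is an embedding of $\A(K')$ into $\A(K)$. Here and below, embeddings preserve and reflect designation.

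Some color frames arise from genuine models of $\NR$, in which fusion is addition of vectors.

\begin{definition} A \textit{realization} of $K$ is a rational vector space $W$ with a surjection $\col:W\to K$ satisfying the following, where $\widehat X=\col^{-1}[X]$:
\begin{enumerate}
\item[(R1)] $\widehat O=\{0\}$, $\col(-\vv x)=\col(\vv x)^*$, and $\col(\lambda\vv x)=\col(\vv x)$ for $\lambda>0$;
\item[(R2)] $U\cdot y$ is the set of colors of the vectors in $\widehat U+\widehat{\{y\}}$;
\item[(R3)] the \textit{open} sets, i.e., the unions of sets $\widehat U$ with $U$ basic, are closed under $\cap$ and $+$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Sound} If $K$ has a realization, then $\A(K)$ validates $\mathsf{R4}^\To$. If in addition the basic sets partition $K$, then $\A(K)$ validates $\mathsf{R5}^\To$.
\end{proposition}

\begin{proof} Call a subset of $W$ a \textit{cone} if it is closed under multiplication by positive rationals. Cones need not be convex or contain $0$. They form a De Morgan monoid with the set-theoretic lattice operations, fusion $+$, identity $\{0\}$, and
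\[X\to Y=\{\vv z\mid \vv z+X\subseteq Y\},\qquad \neg X=W\setminus(-X).\]
Indeed, $X\subseteq X+X$ because $\vv x=\frac12\vv x+\frac12\vv x$, and $X\to\neg Y=\neg(X+Y)$. The designated cones are those containing $0$.

Let $\Box X$ be the largest open subset of $X$. By (R3), $\Box$ is a meet-preserving interior operator. The set $\Box(X\to Y)+\Box X$ is open and included in $Y$, so $\Box(X\to Y)\subseteq\Box X\to\Box Y$. Necessitation preserves designation because $\{0\}$ is open. So we have a model of $\NR$.

Since the open sets are closed under $X\mapsto -X$, we have $\Diamond X=W\setminus\Box(W\setminus X)$. The $\mathsf{R4}$ axiom thus reduces to $\Box(X\cup Y)\cap\Box(W\setminus X)\subseteq\Box Y$, which holds. If the basic sets partition $K$, then complements of open sets are open, so $X\subseteq\Diamond X=\Box\Diamond X$.

Finally, (R2) gives $U\cdot X\subseteq Y$ iff $\widehat U\subseteq\widehat X\to\widehat Y$. Hence $\widehat{X\To Y}=\Box(\widehat X\to\widehat Y)$. The map $X\mapsto\widehat X$ is injective, respects $\cap$, $\cup$, and $\neg$, and preserves and reflects designation, so the result follows.
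\end{proof}

\section{Axioms in Boundedly Many Variables}\label{Bounded}

The idea behind Theorem~\ref{First} is geometric. Fix independent vectors $\vv b$ and $\vv c$. If a ray $\vv x$ is such that $\vv c$ lies between $\vv x$ and $\vv b$, then so is every ray between $\vv x$ and $\vv c$, and we pass from $\vv x$ to such a ray by adding a multiple of $\vv b$. If only finitely many colors are available for these rays, then adding a multiple of $\vv b$ must sometimes preserve the color. We build frames in which this never happens, although it does happen as soon as two colors are identified.

\subsection{From Digraphs to Color Frames}

Let $H=(V,\prec)$ be a nonempty finite digraph, with loops allowed. The frame $K_1(H)$ has colors $o,e,f$, which are fixed by $^*$, and colors $a,b,c$ and $v$ for $v\in V$, each of which has a distinct converse. Its basic sets form the partition
\[O,\qquad B=\{a,b\},\qquad B^*,\qquad M=\{e\}\cup V\cup V^*,\qquad N=\{c,c^*,f\}.\]
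Let $U_x$ be the basic set containing $x$. Call $b,b^*,c,c^*$ the \textit{rigid} colors. Call the remaining colors other than $o$ \textit{free}. The \textit{blocked} pairs of colors are
\[(u,v)\text{ and }(v^*,u^*)\ \text{ for vertices }u\not\prec v,\qquad\quad (y,c)\text{ and }(c^*,y^*)\ \text{ for }y\in M\setminus V.\]

Given a vertex $\ell$, color a plane $P$ with basis $\vv b,\vv c$ as follows, where $\lambda,\mu>0$. The vectors $\lambda\vv b$, $\lambda\vv c$, and $\lambda\vv c-\mu\vv b$ get the colors $b$, $c$, and $\ell$, respectively. Their negatives get the converse colors, $0$ gets $o$, and all other vectors get $f$.

\begin{definition}\label{K1} For basic $U\neq O$, put $U\cdot o=U$, and put $o\in U\cdot y$ iff $y^*\in U$. For $y,z\neq o$:
\begin{enumerate}
\item if both are rigid, then $z\in U\cdot y$ iff $U$ contains the color of some $\vv z-\vv y$, where $\vv y,\vv z\in P$ have colors $y,z$;
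\item otherwise $z\in U\cdot y$, unless $U=B$ and $(y,z)$ is blocked, or $U=B^*$ and $(z,y)$ is blocked.
\end{enumerate}
\end{definition}

The first clause does not depend on the choice of $\ell$, since all vertices and their converses lie in $M$. It gives $c\in U\cdot b$ iff $U=M$. The definition also has the symmetries
\begin{equation}\label{Sym} z\in U\cdot y\iff y\in U^*\cdot z\iff z^*\in U^*\cdot y^*.\end{equation}

A \textit{quotient map} $\pi:H\to H'$ of digraphs is a surjection such that the edges of $H'$ are exactly the images of the edges of $H$. It extends to a projection $K_1(H)\to K_1(H')$, because a pair of colors is blocked iff all pairs above it are blocked.

\subsection{From Loops to Realizations}

\begin{proposition}\label{Real1} If $H$ has a loop, then $K_1(H)$ has a realization.
\end{proposition}

\begin{proof} Choose $\ell$ with $\ell\prec\ell$, and let $W_0=P$, colored as above. Say that a pair $(x,y)$ of free colors is \textit{allowed for} a color $z\neq o$ if
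\[z\in U_x\cdot y,\qquad z\in U_y\cdot x,\qquad y\in U_z\cdot x^*.\]
Given the colored space $W_i$, form $W_{i+1}$ by adding a new basis vector $\vv n$ for each nonzero $\vv z\in W_i$ and each pair $(x,y)$ allowed for $\col(\vv z)$. Give the positive multiples of $\vv n$ the color $x$ and those of $\vv z-\vv n$ the color $y$. Give their negatives the converse colors, and give all other new vectors the color $f$. Let $W=\bigcup_i W_i$. Then (R1) holds. Every color occurs, since $(f,y)$ is allowed for $b$ whenever $y$ is free.

\textit{Every sum conforms to Definition~\ref{K1}.} This is clear when one of the three vectors involved is $0$. It is also clear in the case of clause 1, since rigid colors occur only in $P$. By symmetry, it remains to rule out an equation $\vv x+\vv y=\vv y'$ in which $\col(\vv x)\in B$ and $(\col(\vv y),\col(\vv y'))$ is blocked. None of these three vectors has color $f$ or $o$.

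In $W_0$, the vector $\vv x$ is a positive multiple of $\vv b$. The pair of colors must then be $(\ell,\ell)$, $(\ell,c)$, $(\ell^*,\ell^*)$, or $(c^*,\ell^*)$, none of which is blocked. Suppose instead that the equation first appears in $W_{i+1}$. Each new vector in it has exactly one nonzero new coordinate. So at least two of the three vectors are new, and the new ones lie on the lines $\Q\vv n$ and $\Q(\vv z-\vv n)$ for a single $\vv n$. If two of them lie on the same line, then all three do. This is impossible, since no blocked pair contains a color in $B\cup B^*$. Hence the equation is a rearrangement of a nonzero multiple of $\vv n+(\vv z-\vv n)=\vv z$. By (\ref{Sym}), the three conditions defining an allowed pair exclude this case too.

\textit{Every sum required by Definition~\ref{K1} occurs.} We prove the following stronger claim:
\begin{equation}\label{Claim}\text{if $U\neq O$, $y$ is free, $\vv z\neq 0$, and $\col(\vv z)\in U\cdot y$, then }\vv z\in\widehat U+\widehat{\{y\}}.\end{equation}
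Let $z=\col(\vv z)$, and let $x$ be the unique member of $U\cap\{a,a^*,e,f\}$. The only blocked pairs containing one of these four colors are $(e,c)$ and $(c^*,e)$. So $(x,y)$ is allowed for $z$, unless $x=e$ and $(y,z)$ is $(a,c)$ or $(a^*,c^*)$. In these two cases, $(\ell,a)$ and $(\ell^*,a^*)$ are allowed, respectively. This proves (\ref{Claim}). The case of rigid $y$ and free $z$ follows by (\ref{Sym}). The case of rigid $y$ and $z$ is witnessed in $P$, and the cases involving $o$ are immediate. Thus (R2) holds.

For (R3), let $U,U'\neq O$ be basic, and let $\vv z\neq 0$ have color $z$. There is a free $y\in U'$ with $z\in U\cdot y$. Namely, take the member of $U'\cap\{a,a^*,e,f\}$, and if this produces a blocked pair, take $\ell$ or $\ell^*$ instead. By (\ref{Claim}), $\widehat U+\widehat{U'}$ is $W$ or $W\setminus\{0\}$, and both are open. Closure under intersection holds because the basic sets form a partition.
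\end{proof}

\subsection{Proof of Theorem~\ref{First}}

Fix $n\geq 1$. For $0\leq i\leq n$, let $w_i=s_1\vee s_2\vee d_{i+1}\vee\dots\vee d_n$. Let $\psi_n=\theta(\Gamma,w_0)$, where $\Gamma$ consists of
\[p\To q,\qquad s_1\To(p\To r),\qquad q\To(s_2\To r),\qquad q\To(d_i\To w_i)\quad(1\leq i\leq n).\]
Let $H_n$ be the digraph $(\{1,\dots,n\},<)$.

\begin{lemma}\label{Psi} The formula $\psi_n$ belongs to $\NR^\To_+$ and is not valid in $\A(K_1(H_n))$.
\end{lemma}

\begin{proof} Using Lemma~\ref{Test}, we show that $w_i\circ p\sqsubseteq r$ by downward induction on $i$. For $i=n$, we have $s_1\circ p\sqsubseteq r$ and $s_2\circ p\sqsubseteq s_2\circ q\sqsubseteq r$. If $w_i\circ p\sqsubseteq r$, then
\[d_i\circ p\leq d_i\circ p\circ p\sqsubseteq d_i\circ q\circ p\sqsubseteq w_i\circ p\sqsubseteq r,\]
so $w_{i-1}\circ p\sqsubseteq r$. Hence $\psi_n\in\NR^\To_+$.

In $K=K_1(H_n)$, consider the valuation
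\[p=\{b\},\quad q=B,\quad r=K\setminus\{c\},\quad s_1=K\setminus M,\quad s_2=M\setminus V,\quad d_i=\{i\}.\]
Then $w_0=K$ and $(p\To r)=K\setminus M=s_1$. By the definition of blocked pairs, $c\notin B\cdot s_2$, and $j\notin B\cdot i$ for vertices $j\leq i$. So every member of $\Gamma$ is designated, and Lemma~\ref{Refute} applies.
\end{proof}

\begin{lemma}\label{Small1} If $n>4^k$, then $\A(K_1(H_n))$ validates every formula of $\mathsf{R5}^\To$ with at most $k$ variables.
\end{lemma}

\begin{proof} Let $X_1,\dots,X_k$ be the values of the variables. Identify vertices $u$ and $v$ when each $X_i$ treats $u$ and $v$ alike and also treats $u^*$ and $v^*$ alike. There are at most $4^k$ classes, so two distinct vertices are identified. Hence the quotient digraph $H$ has a loop. The sets $X_i$ lie in the image of the embedding of $\A(K_1(H))$, which validates $\mathsf{R5}^\To$ by Propositions~\ref{Real1} and \ref{Sound}.
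\end{proof}

We can now prove Theorem~\ref{First}. Let $\NR^\To_+\subseteq\Lambda\subseteq\mathsf{R5}^\To$, and let $\Sigma\subseteq\Lambda$ consist of formulas with at most $k$ variables each. Take $n>4^k$. By Lemma~\ref{Small1}, everything derivable from $\Sigma$ is valid in $\A(K_1(H_n))$. By Lemma~\ref{Psi}, $\psi_n$ belongs to $\Lambda$ and is not valid there. So $\Sigma$ does not axiomatize $\Lambda$.\qed

\begin{remark}\label{Rules} The proof of Lemma~\ref{Small1} places the values of any $k$ variables inside a model of $\mathsf{R5}$. So Theorem~\ref{First} continues to hold if we also allow rules, in boundedly many variables, whose translations are derivable in $\mathsf{R5}$.
\end{remark}

\section{Canonical Axioms}\label{Canon}

One might still hope for an infinite list of axioms that can be matched, one at a time, with postulates on Routley--Meyer frames by the usual canonical model argument. In this section, we rule this out. We first recall the relevant notion.

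An \textit{$\mathsf{E}$-matrix} is a distributive lattice with operations $\neg$ and $\To$ and a filter of designated elements, which validates $\mathsf{E}$ and in which $X\To Y$ is designated iff $X\leq Y$. The points of its \textit{canonical frame} are its nonempty proper prime filters, ordered by inclusion. We put $x^*=\{X\mid\neg X\notin x\}$, and $Rxyz$ holds iff $(X\To Y)\in x$ and $X\in y$ always imply $Y\in z$. A formula is valid on this frame if, under every valuation by upsets, it is true at every point that contains all designated elements.

\begin{definition} A formula is \textit{canonical} if it is valid on the canonical frame of every $\mathsf{E}$-matrix in which it is valid.
\end{definition}

\noindent Sahlqvist formulas for relevant logics are canonical (see \citealt{Seki2003}, \citealt{CG2022}).

To prove Theorem~\ref{Second}, we need frames whose behavior is governed by the chromatic number $\chi(G)$ of an undirected graph $G$. We obtain them by closing $B$ under the addition of $\vv b$. Any two rays in the sequence described in Section~\ref{Bounded} will then have adjacent colors, whether or not they are consecutive.

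\subsection{From Graphs to Color Frames}

Let $G$ be a nonempty undirected graph on $V$, possibly infinite and possibly with loops. The frame $K_2(G)$ has colors $o$, $f$, and $v$ for $v\in V$, which are fixed by $^*$, and colors $a,b,c$, each of which has a distinct converse. Its basic sets are
\[O,\quad A=\{a\},\quad B=\{a,b\},\quad A^*,\quad B^*,\quad N=\{c,c^*,f\},\quad L=\{a,a^*,c,c^*,f\}\cup V.\]
Call $a,a^*,f$ \textit{generic}, and call $c,c^*$ and the vertices \textit{special}. For special colors, put $y\lhd z$ iff $y$ and $z$ are adjacent vertices, or $y\in V$ and $z=c$, or $y=c^*$ and $z\in V$.

\begin{definition}\label{K2} For basic $U\neq O$, put $U\cdot o=U$. Define $U\cdot b$ by
\[\begin{array}{lll}
A\cdot b=\{a\}, & A^*\cdot b=\{a^*,f\}, & N\cdot b=L\setminus\{a^*,c\},\\[2pt]
B\cdot b=\{a,b\},\quad & B^*\cdot b=\{a^*,f,o,b,b^*\},\quad & L\cdot b=L,
\end{array}\]
and put $U\cdot b^*=(U^*\cdot b)^*$. For $y\in L$:
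\begin{enumerate}
\item if $z\in\{o,b,b^*\}$, then $z\in U\cdot y$ iff $y\in U^*\cdot z$;
\item if $z\in L$, then $z\in U\cdot y$, unless $y$ and $z$ are both special and either $U\in\{A,B\}$ and $y\lhd z$ fails, or $U\in\{A^*,B^*\}$ and $z\lhd y$ fails.
\end{enumerate}
\end{definition}

Each color $x$ lies in a least basic set $U_x$, and $U\cdot y$ is monotone in $U$. Hence
\begin{equation}\label{Least} x\in(X\To Y)\iff U_x\cdot X\subseteq Y.\end{equation}
For $U\neq O$, the definition treats all vertices alike apart from adjacency. So every quotient map of graphs $G\to G'$ extends to a projection $K_2(G)\to K_2(G')$.

\subsection{From Loops to Realizations}

\begin{proposition}\label{Real2} If $G$ is finite and has a loop, then $K_2(G)$ has a realization.
\end{proposition}

\begin{proof} Let $\ell$ be a vertex with a loop. Let $W_0$ have a basis consisting of $\vv b$, $\vv c$, and $\vv p_{uv},\vv q_{uv}$ for all $u,v\in V$. We select certain vectors as \textit{seeds}. The seeds in $W_0$ are
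\[\vv p_{uv}+\vv q_{uv}\ \text{ for adjacent }u,v,\qquad\qquad \vv c-\vv p_{vv}\ \text{ for }v\in V.\]
Form $W_{i+1}$ by adding a new basis vector $\vv n$ for each $\vv z\in W_i\setminus\Q\vv b$ and each pair $(x,y)$ of generic colors. Make $\vv n$ a seed if $x=a$, and $-\vv n$ a seed if $x=a^*$. Make $\vv z-\vv n$ a seed if $y=a$, and $\vv n-\vv z$ a seed if $y=a^*$.

Color $W=\bigcup_iW_i$ as follows, where $\lambda,\mu>0$ and $\nu\geq0$:
\begin{itemize}
\item $0$ gets $o$, $\lambda\vv b$ gets $b$, $\lambda\vv c$ gets $c$, and $\lambda\vv c-\mu\vv b$ gets $\ell$;
\item $\lambda\vv p_{uv}$ gets $u$, and $\lambda\vv q_{uv}$ gets $v$;
\item $\lambda\vv s+\nu\vv b$ gets $a$, for each seed $\vv s$;
\item the negatives of these vectors get the converse colors, and all other vectors get $f$.
\end{itemize}
The seeds and the vectors $\vv c,\vv p_{uv},\vv q_{uv}$ are pairwise linearly independent modulo $\vv b$. So the coloring is well defined, and it is surjective and satisfies (R1). Moreover, the vectors $\vv n$ and $\vv z-\vv n$ above have colors $x$ and $y$. Since $\widehat L=W\setminus\Q\vv b$, we obtain:
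\begin{equation}\label{Generic}\text{for all generic }x,y,\text{ we have }\widehat L\subseteq\widehat{\{x\}}+\widehat{\{y\}}.\end{equation}

Every basic set other than $O$ contains a generic color. So the sum of the preimages of two such sets is a cone including $\widehat L$. Any such cone is open, being the union of $\widehat L$ with some of $\widehat O$, $\widehat B$, and $\widehat{B^*}$. An intersection of basic sets is basic or empty. This proves (R3).

For (R2), let $U\neq O$. The case $y=o$ is clear. Any coloring satisfying (R1) has the symmetries (\ref{Sym}), so it suffices to treat the following cases.

\textit{Case 1: $y=b$.} Let $\vv s$ be a seed. The vector $\vv s+\kappa\vv b$ has color $a$ if $\kappa\geq 0$ and color $f$ otherwise. The vector $-\vv s+\kappa\vv b$ has color $a^*$ if $\kappa\leq0$ and color $f$ otherwise. This gives the entries for $A,B,A^*,B^*$, and the entry for $L$ is immediate. For $N$, note that subtracting a positive multiple of $\vv b$ from a vector of color $a^*$ or $c$ yields a vector of color $a^*$ or $\ell$, respectively. So neither $a^*$ nor $c$ arises. The colors $a$, $c^*$, $v$, and $f$ do arise, since subtracting $\vv b$ from any of $\vv s$, $-\vv c$, $\vv p_{vv}$, and $\vv p_{vv}+2\vv b$ yields a vector of color $f$.

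\textit{Case 2: $y,z\in L$, and one of them is generic.} The required sum exists by (\ref{Generic}).

\textit{Case 3: $y,z$ are special and $U\in\{N,L\}$.} We need vectors of colors $z$ and $y$ whose difference lies in $\widehat N$. We may use $\vv q_{uv}-\vv p_{uv}$, one of $\pm\vv c\pm\vv q_{vv}$, or a nonzero multiple of $\vv c$, according as two, one, or none of $y,z$ are vertices.

\textit{Case 4: $y,z$ are special and $U\in\{A,B\}$.} If $y\lhd z$, then a seed in $W_0$ is the difference of vectors of colors $z$ and $y$. Conversely, suppose $\vv y$ and $\vv z$ have colors $y$ and $z$, and $\vv z-\vv y\in\widehat B$. Vectors with special colors lie on the lines $\Q\vv p_{uv}$ and $\Q\vv q_{uv}$, or have the form $\pm(\lambda\vv c-\nu\vv b)$. In particular, $\vv z-\vv y\in W_0$, which leaves three possibilities.
\begin{itemize}
\item If $\vv z-\vv y=\lambda(\vv p_{uv}+\vv q_{uv})+\nu\vv b$ with $u,v$ adjacent, then $y$ and $z$ are $u$ and $v$ in some order.
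\item If $\vv z-\vv y=\lambda(\vv c-\vv p_{vv})+\nu\vv b$, then one of $\vv z$ and $-\vv y$ is $-\lambda\vv p_{vv}$, and the other is $\lambda\vv c+\nu\vv b$. The latter has a special color only if $\nu=0$. So $(y,z)$ is $(v,c)$ or $(c^*,v)$.
\item If $\vv z-\vv y=\mu\vv b$, then both vectors lie in the span of $\vv b$ and $\vv c$. So $(y,z)$ is $(\ell,\ell)$, $(\ell,c)$, or $(c^*,\ell)$.
\end{itemize}
In each case $y\lhd z$. The loop at $\ell$ is used in the last one.
\end{proof}

\begin{lemma}\label{Small2} If $G$ is loop-free and $\chi(G)>2^k$, then $\A(K_2(G))$ validates every formula of $\mathsf{R4}^\To$ with at most $k$ variables.
\end{lemma}

\begin{proof} The values of $k$ variables divide $V$ into at most $2^k$ classes, one of which must contain an edge. So the quotient graph is finite and has a loop. Now argue as in Lemma~\ref{Small1}, using Proposition~\ref{Real2}.
\end{proof}

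\subsection{Expressing Colorability}

Fix $n\geq1$. For $I\subseteq\{1,\dots,n\}$, let $w_I=s\vee\bigvee_{i\in I}d_i$, and let $w=w_{\{1,\dots,n\}}$. Let $\varphi_n=\theta(\Gamma,w)$, where $\Gamma$ consists of
\begin{gather*}
p\To q,\qquad q\To(p\To q),\qquad q\To(w\To w),\qquad s\To(p\To r),\\
q\To(d_i\To d_i'),\qquad (d_i\wedge d_i')\To s\qquad(1\leq i\leq n).
\end{gather*}

\begin{lemma}\label{Phi} The formula $\varphi_n$ belongs to $\NR^\To_+$. If $G$ is loop-free and $\chi(G)\leq n$, then $\varphi_n$ is not valid in $\A(K_2(G))$.
\end{lemma}

\begin{proof} We use Lemma~\ref{Test}. Write $x\circ p^m$ for the fusion of $x$ with $m$ copies of $p$. Since $p\sqsubseteq q$ and $q\circ p\sqsubseteq q$, we have $p^m\sqsubseteq q$ for all $m\geq1$. We prove by induction on $|I|$ that for all $x\in D$:
\[\text{if }x\circ p^m\sqsubseteq w_I\text{ for all }m\geq0,\text{ then }x\circ p\sqsubseteq r.\]
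Taking $m=0$ in the hypothesis gives $x\sqsubseteq(x\wedge s)\vee\bigvee_{i\in I}(x\wedge d_i)$, and $(x\wedge s)\circ p\sqsubseteq r$. So it suffices to show that $y\sqsubseteq r$, where $y=(x\wedge d_i)\circ p$ and $i\in I$. For every $m\geq0$,
\[y\circ p^m\leq x\circ p^{m+1}\sqsubseteq w_I\qquad\text{and}\qquad y\circ p^m\leq d_i\circ p^{m+1}\sqsubseteq d_i\circ q\sqsubseteq d_i'.\]
Since $d_i\wedge d_i'\sqsubseteq s$, distributivity gives $y\circ p^m\sqsubseteq w_{I\setminus\{i\}}$. The inductive hypothesis yields $y\circ p\sqsubseteq r$. As $p\leq p\circ p$, we have $y\leq y\circ p$, and the induction is complete. Now $q\circ w\sqsubseteq w$, so $w\circ p^m\sqsubseteq w$ for all $m\geq0$. Hence $w\circ p\sqsubseteq r$, and $\varphi_n\in\NR^\To_+$.

For the second assertion, write $V$ as the union of independent sets $V_1,\dots,V_n$. In $K=K_2(G)$, take
\[p=\{b\},\quad q=B,\quad r=K\setminus\{c\},\quad s=K\setminus V,\quad d_i=V_i,\quad d_i'=K\setminus V_i.\]
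Then $w=K$. Since $c\in U\cdot b$ only for $U=L$, we have $(p\To r)=K\setminus V=s$. Also $B\cdot b=B$, and $B\cdot V_i$ is disjoint from $V_i$ by independence. So every member of $\Gamma$ is designated, and Lemma~\ref{Refute} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{Second}}

The next lemma is a weak form of a theorem of \citet{HV2005}. We include a short proof, using the standard argument about colorings of products (cf.~\citealt{ES1985}). Two vertices of a product are adjacent iff they are adjacent in every coordinate, and likewise for inverse limits.

\begin{lemma}\label{Graphs} For all $m,n\geq2$, there is an inverse sequence of finite loop-free graphs $G_i$ with limit $G$ such that $\chi(G_i)\geq m$ for all $i$, $\chi(G)=n$, and each map $\pi_i:G\to G_i$ is a quotient map.
\end{lemma}

\begin{proof} Let $F_0$ be the complete graph on $m$ vertices. Given $P_i=F_0\times\dots\times F_i$, use the theorem of \citet{Erdos1959} to choose a finite graph $F_{i+1}$ with girth greater than $i$ and $\chi(F_{i+1})>(m-1)^{|P_i|}$.

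We claim that $\chi(P_i)\geq m$ for all $i$. Suppose this holds for $i$, and that $\kappa$ is a proper coloring of $P_i\times F_{i+1}$ with $m-1$ colors. By the choice of $F_{i+1}$, some adjacent vertices $x,y$ of $F_{i+1}$ determine the same function $\kappa(\cdot,x)=\kappa(\cdot,y)$. This function is a proper coloring of $P_i$ with $m-1$ colors, a contradiction.

The graph $P=\prod_iF_i$ is bipartite, since an odd cycle of length $j$ in $P$ would yield an odd cycle of length at most $j$ in $F_{j+1}$. Each factor has an edge, so $P\to P_i$ is a quotient map. Let $G$ and $G_i$ be the disjoint unions of $P$ and $P_i$, respectively, with a complete graph on $n$ vertices.
\end{proof}

Given such graphs, let $\mathbf{M}$ be the submatrix of $\A(K_2(G))$ obtained as the union of the increasing chain of images of the matrices $\A(K_2(G_i))$.

\begin{lemma}\label{Limit} Suppose $\mathbf{M}$ validates $\mathsf{E}$. Then a formula is valid on the canonical frame of $\mathbf{M}$ iff it is valid in $\A(K_2(G))$.
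\end{lemma}

\begin{proof} The set $K_2(G)$ is the inverse limit of the finite sets $K_2(G_i)$, and $\mathbf{M}$ consists of its clopen subsets. So the points of the canonical frame are the colors of $K_2(G)$, discretely ordered. The two star operations agree, and $o$ is the only point that contains all designated elements. By (\ref{Least}), it remains to show that $Rxyz$ iff $z\in U_x\cdot y$.

The direction from right to left is immediate from (\ref{Least}). Suppose $z\notin U_x\cdot y$. Distinct vertices of $G$ remain distinct in some $G_i$, and non-adjacent vertices remain non-adjacent in some $G_i$. So there is an $i$ with $\pi_iz\notin\pi_i[U_x]\cdot\pi_iy$. Let $X$ be the fiber of $\pi_i$ containing $y$, and let $Y$ be the complement of the fiber containing $z$. Then $x\in(X\To Y)$, $y\in X$, and $z\notin Y$. So $Rxyz$ fails.
\end{proof}

We can now prove Theorem~\ref{Second}. Suppose that $\Sigma$ axiomatizes $\Lambda$, where $\NR^\To_+\subseteq\Lambda\subseteq\mathsf{R4}^\To$, and that every non-canonical member of $\Sigma$ has at most $k$ variables. We may assume $k\geq3$. Let $n=2^k+1$. By Lemma~\ref{Phi}, $\varphi_n$ is derivable from some finite $\Sigma_0\subseteq\Sigma$. Let $j$ bound the number of variables in the members of $\Sigma_0$, and apply Lemma~\ref{Graphs} with this $n$ and with $m=2^j+1$.

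Since $\chi(G)>2^k$, Lemma~\ref{Small2} shows that $\A(K_2(G))$ validates the non-canonical members of $\Sigma_0$ and the axioms of $\mathsf{E}$. In particular, $\mathbf{M}$ is an $\mathsf{E}$-matrix. Since $\chi(G_i)>2^j$, the same lemma shows that $\Sigma_0$ is valid in every $\A(K_2(G_i))$, and hence in $\mathbf{M}$. By Lemma~\ref{Limit}, the canonical members of $\Sigma_0$ are therefore valid in $\A(K_2(G))$ as well. So $\varphi_n$ is valid in $\A(K_2(G))$. As $\chi(G)=n$, this contradicts Lemma~\ref{Phi}.\qed

\section{Further Directions}\label{Further}

The set $\NR^\To$ is recursively enumerable, so it has a recursive axiomatization. Our results constrain the form of such an axiomatization, but they do not supply a perspicuous one. Nor do they cover rules that are merely admissible, or rules with side conditions on variables (cf.~Remark~\ref{Rules}).

\begin{question} Is there a natural infinite family of axioms for $\NR^\To$? Is there a finite calculus for it that uses admissible rules whose translations are not derivable in $\NR$?
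\end{question}

The realizations in Section~\ref{Canon} do not validate $p\to\Box\Diamond p$, which is why Theorem~\ref{Second} stops at $\mathsf{R4}$.

\begin{question} Can $\mathsf{R5}^\To$ be axiomatized by canonical formulas?
\end{question}

Finally, our derivations of $\psi_n$ and $\varphi_n$ depend on contraction, in the form $p\leq p\circ p$.

\begin{question} Is the entailment fragment of the contraction-free analogue of $\NR$ finitely axiomatizable?
\end{question}

\section{Conclusion}\label{Conclusion}

Maksimova's counterexample might have suggested that $\mathsf{E}$ was short of one axiom. We have shown that it is short of infinitely many, and that infinitely many of them must be non-canonical. The reason is that necessary relevant implication inherits, from the fusion of contingent propositions, combinatorial constraints that no bounded number of variables can express. One may take entailment to be necessary relevant implication, or one may take it to be governed by finitely many axioms under the rules of $\mathsf{E}$. With necessity as in $\NR$, $\mathsf{R4}$, or $\mathsf{R5}$, one cannot do both.

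\end{document}
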